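\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{ass}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\T}{\mathtt{T}}

\title{\bf Two Order Statistics Identify Nonseparable Unobserved Heterogeneity in Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that any two order statistics of bids identify auction models with continuous and nonseparable unobserved heterogeneity, provided that the heterogeneity moves an endpoint of the bid support, near which the bid density is smooth and positive. No completeness condition or instrument is needed. In first-price auctions the moving endpoint follows from equilibrium bidding: if value distributions are stochastically ordered and have continuous positive densities, the top two bids suffice. Two order statistics also suffice under a common support when the heterogeneity moves the tail index. Lastly, we show that one order statistic is not enough, and that two can fail when neither the endpoint nor the tail index moves, even for complete families.
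\end{abstract}

\section{Introduction}

Bidders usually know things about an item that the analyst does not. This auction-level unobserved heterogeneity (UH) makes bids correlated, and it must be separated from private information before one can evaluate reserve prices or bidder surplus. The standard remedy treats the bids as independent measurements of UH. It takes two bids if UH enters additively, and the standard results take three if it is nonseparable.

Many data sets contain only a few ranked bids. An ascending auction never reveals the highest value, and some sellers release the winning and runner-up bids and nothing more. Ranked bids are dependent even given UH. For continuous and nonseparable UH, the strongest result we know of is due to \citet{LSX}. Their Theorem 1 obtains identification from \emph{three consecutive} order statistics, assuming that two integral operators are injective, that likelihood ratios distinguish the types, and that the mean bid is monotone in UH. Their supplement treats four arbitrary order statistics. This leaves out data on two bids and data on three nonconsecutive bids. It also rests on injectivity conditions that are hard to derive from the primitives of an auction.

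This paper has three main results. First, \emph{any two} order statistics identify the model when UH moves an endpoint of a bid support that is regular near that endpoint (Theorem \ref{th:end}). The distribution of UH may be continuous, discrete or mixed, and the bid distributions are unrestricted away from the endpoint. In a first-price auction the largest possible bid is the expected highest value among a bidder's rivals, so it moves whenever value distributions are stochastically ordered. For this format we therefore obtain identification from monotonicity and smoothness of the value distributions alone (Corollary \ref{co:fpa}). With the top two bids, smoothness amounts to a continuous and positive value density.

The argument does not diagonalize an operator. A bid of $z$ can only come from types whose endpoint exceeds $z$, so the observed distribution solves a nonlinear Volterra equation, and we identify the types from the top down.

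Second, we consider a common support, which is a natural specification for ascending auctions. Any two order statistics suffice if UH moves the tail index (Theorem \ref{th:tail}). This covers the Beta design in the simulations of \citet{LSX}. We also extend identification to binding reserve prices and, with a third order statistic, to ascending auctions in which the number of bidders is unobserved and depends on UH.

Lastly, we show that these results use the fewest order statistics possible, and that the conditions on the endpoint or the tail cannot simply be dropped (Theorem \ref{th:neg}). We construct two different smooth models, with complete families, distinct likelihood ratios and monotone mean bids, in which every pair of order statistics has the same distribution.

Our assumptions and those of \citet{LSX} are not nested. They require positive conditional densities. If this means positivity on the whole bid support, it excludes the moving endpoint, and with it every first-price model with stochastically ordered values. On the other hand, their assumptions allow models in which neither the endpoint nor the tail index moves, and for those we prove only the negative result.

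\subsection*{Literature Review}

With separable UH, \citet{LPV} and \citet{Kr} use deconvolution on two unordered bids. \citet{AH} suggested that two order statistics might also be enough. \citet{CLX} prove this for errors with a finite boundary, and \citet{Luo26} for errors with thin unbounded tails. Both proofs rely on additivity. Unlike us, they allow the UH to be unbounded.

With nonseparable UH and unordered bids, \citet{HMS} use three bids and exploit the monotonicity of the maximal bid, and the operator method of \citet{HS} uses three measurements. \citet{DF} introduced moving supports as a substitute for completeness in continuous mixtures. They use three conditionally independent measurements.

With ranked bids and finitely many types, \citet{Mb} uses five order statistics, or three and an instrument, and \citet{LX23} use two consecutive ones and an instrument, or three consecutive ones. The closest antecedent of Theorem \ref{th:end} is in the working paper \citet{LX19}, which shows for finite UH that two arbitrary order statistics suffice under support variation. With finitely many types there is an interval of bids reached by the highest type alone. With a continuum there is no such interval, and no single type can be isolated and removed. Overcoming this is the main task of our proof. \citet{GL} also exploit the jump of the first-price bid density at its endpoint, in order to identify unobserved competition.

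We borrow three other ideas. Removing mixture components in the order of their tails goes back to \citet{Te}. Proving uniqueness layer by layer, with Gronwall's inequality or the decay of a Laplace transform, is familiar in inverse spectral theory; see \citet{Si}. Conditioning on a lower order statistic to eliminate the number of bidders is due to \citet{So}.

Section \ref{sec:id} states the results and explains the arguments, and Section \ref{sec:con} concludes. All proofs are in the supplement.

\section{Main Identification Results}\label{sec:id}

There are $n\ge2$ symmetric, risk-neutral bidders, and $n$ is known. They observe a characteristic $\T$ of the item, which takes values in a Borel subset of $\mathbb R$ and is hidden from the analyst. We call a realization $\tau$ of $\T$ a type.

\begin{ass}[Conditional Independence]\label{a:ci}
Given $\T=\tau$, the private values are i.i.d.\ with distribution function $F^V(\cdot|\tau)$.
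\end{ass}

Bids are then i.i.d.\ given $\T=\tau$, with a distribution function that we denote by $F(\cdot|\tau)$, and density $f(\cdot|\tau)$ where one exists. In an ascending auction bids equal values and the highest is not observed. In a first-price auction bids follow the symmetric equilibrium.

Relabeling the types has no observable consequence, even if the support of $\T$ is held fixed. We therefore state identification in a form that does not depend on labels.

\begin{definition}
Two models are \emph{the same} if the random distribution function $F(\cdot|\T)$ has the same law in both. A class of models is \emph{identified} from a set of order statistics if any two models in the class that give these statistics the same joint distribution are the same.
\end{definition}

If $E(X|\T=\tau)$ is strictly increasing and $\T$ is normalized to be uniform on $[0,1]$, identification in this sense delivers $F(\cdot|\tau)$ for almost every $\tau$.

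The analyst observes $X_{r:n}\le X_{s:n}$ for some known ranks $1\le r<s\le n$. Let
\[
k=s-r-1,\qquad m=n-s
\]
be the numbers of bids between the two and above them. Define the polynomial
\[
Q(u,v)=\int_u^v w^{r-1}(v-w)^k\,dw .
\]
For $-\infty\le x\le z$, and whether or not $F(\cdot|\tau)$ is continuous,
\begin{equation}\label{eq:joint}
\Pr(X_{r:n}>x,\ X_{s:n}>z\mid\tau)=\frac{n!}{(r-1)!\,k!\,m!}\int_{F(z|\tau)}^1 Q\big(F(x|\tau),v\big)(1-v)^m\,dv .
\end{equation}

Let $\bar x(\tau)=\inf\{x:F(x|\tau)=1\}$ be the upper endpoint of the bid support.

\begin{ass}[Moving Endpoint]\label{a:move}
The function $\bar x(\cdot)$ is one-to-one and bounded above.
\end{ass}

We need smoothness only near this endpoint. Put
\[
\kappa=m+2\ \text{ if } s=r+1,\qquad \kappa=2m+4\ \text{ otherwise.}
\]

\begin{ass}[Regular Endpoint]\label{a:reg}
There are $\eta>0$ and $M\ge1$ such that, for every $\tau$, on the interval $[\bar x(\tau)-\eta,\bar x(\tau)]$ the function $F(\cdot|\tau)$ has $\kappa$ continuous derivatives bounded by $M$, and $f(\cdot|\tau)\ge1/M$.
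\end{ass}

The analyst need not know $\eta$ or $M$, and no continuity in $\tau$ is required. By Assumption \ref{a:move} we can label each type by its endpoint $t=\bar x(\tau)$.\footnote{A one-to-one Borel map has a Borel range and a Borel inverse, so the relabeling is measurable.} Write $G$ for the distribution of $t$, write $F_t$ and $f_t$ for the bid distribution and density of type $t$, and set
\[
H_t(z)=[1-F_t(z)]^m f_t(z).
\]
For $z$ within $\eta$ of the largest endpoint and $x<z$, differentiating \eqref{eq:joint} in $z$ shows that the data reveal
\begin{equation}\label{eq:volt}
\int_{(z,\infty)}Q\big(F_t(x),F_t(z)\big)H_t(z)\,G(dt).
\end{equation}
The function $H_t$ vanishes to order exactly $m$ at $z=t$. Differentiating $m+1$ more times therefore produces a boundary term, which involves type $z$ alone, and an integral over higher types. The next lemma makes this precise without a density for $G$.

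\begin{lemma}\label{le:volt}
Let $\lambda$ be a finite measure on a bounded interval $(b,t_0]$, with respect to which Lebesgue measure has a density $\rho$.

(i) Let $\phi(z,t)$, $b<z\le t\le t_0$, be bounded and measurable, with $m+1$ continuous and uniformly bounded derivatives in $z$. Suppose that $\partial_z^j\phi(t,t)=0$ for $j<m$, and that $\int_{(z,t_0]}\phi(z,t)\lambda(dt)=0$ for Lebesgue-a.e.\ $z\in(b,t_0)$. Then, for $\lambda$-a.e.\ $t$,
\[
\partial_z^m\phi(t,t)=\rho(t)\int_{(t,t_0]}\partial_z^{m+1}\phi(t,u)\,\lambda(du).
\]

(ii) If a bounded measurable $\Delta\ge0$ satisfies $\Delta(t)\le C\rho(t)\int_{(t,t_0]}\Delta\,d\lambda$ for $\lambda$-a.e.\ $t$, then $\Delta=0$ $\lambda$-a.e.
\end{lemma}

We apply part (i) to the difference between two models that generate the same data, with the aim of reaching the inequality in part (ii). Two issues arise, one of scale and one of shape.

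\subsection*{Unique Scale}

Up to a constant, the boundary term is $f_t(t)^{m+1}Q(F_t(x),1)\,G(dt)$. It confounds the weight of type $t$ with its bid distribution. Taking $x=-\infty$, which amounts to using the marginal distribution of $X_{s:n}$, isolates the scale $f_t(t)^{m+1}G(dt)$. The dependence on $x$ then gives $F_t(x)$, because $Q(\cdot,1)$ is strictly decreasing. Finally $F_t$ gives $f_t(t)$, and hence the weight.

\subsection*{Unique Shape}

The kernel in \eqref{eq:volt} is itself unknown, and the integral over higher types contains $m+2$ derivatives of $F_t(z)$. A bound on the difference between the two distribution functions thus seems to need a bound on its derivatives. The way out is that the unknown is evaluated at both $x$ and $z$. Differentiating the equation $m+2$ times in $x$ recovers the missing derivatives and puts no further derivative on $F_t(z)$.

For nonconsecutive ranks there is a second difficulty, since the kernel degenerates as $x$ approaches $z$. Both partial derivatives of $Q(u,v)$ are divisible by $(v-u)^k$, so we can divide the equation by $(z-x)^k$ before differentiating. This division is the reason for the larger $\kappa$.

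\begin{theorem}\label{th:end}
For any $1\le r<s\le n$, the class of models satisfying Assumptions \ref{a:ci}--\ref{a:reg} is identified from $(X_{r:n},X_{s:n})$.
\end{theorem}

The proof, in Section \ref{s:end}, has four steps. We remove the types that are already identified. We bound the difference in scales over the next layer of types. We then show that the weights of these types, and their bid distributions near the endpoint, coincide. Lastly, we extend the equality to the rest of the support. Each round lowers the frontier by a fixed amount.

Replacing $X$ by $-X$ gives the same theorem for a moving \emph{lower} endpoint, with $r-1$ in place of $m$. This covers procurement auctions, and ascending auctions in which UH moves the lowest possible value.

\subsection*{First-Price Auctions}

Let $v(\alpha|\tau)$ and $b(\alpha|\tau)$ be the value and bid quantile functions. In equilibrium \citep{RS,GPV},
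\begin{equation}\label{eq:eq}
b(\alpha|\tau)=\frac{1}{\alpha^{n-1}}\int_0^\alpha v(a|\tau)\,da^{n-1},
\qquad
v(\alpha|\tau)=b(\alpha|\tau)+\frac{\alpha\,b'(\alpha|\tau)}{n-1}.
\end{equation}
Conversely, $b$ is an equilibrium bid quantile function whenever the second formula gives a continuous and strictly increasing $v$. In particular $\bar x(\tau)=E(V_{n-1:n-1}|\tau)$.

\begin{ass}[Values]\label{a:val}
There are $\eta>0$ and $M\ge1$ such that the following hold.

(i) Each $F^V(\cdot|\tau)$ is continuous, and its support is an interval $[\underline v(\tau),\bar v(\tau)]\subset[0,M]$. On $[\bar v(\tau)-\eta,\bar v(\tau)]$ it has a density that is at least $1/M$ and has $C^{\kappa-2}$ norm at most $M$.

(ii) $E(V_{n-1:n-1}|\tau)$ is one-to-one in $\tau$.
\end{ass}

Part (ii) holds if the $F^V(\cdot|\tau)$ are distinct and ordered by first-order stochastic dominance.

\begin{corollary}\label{co:fpa}
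In first-price auctions satisfying Assumptions \ref{a:ci} and \ref{a:val}, any two order statistics of bids identify the law of $F^V(\cdot|\T)$.
\end{corollary}

For the top two bids $\kappa=2$. Part (i) then holds whenever the value density is jointly continuous and positive on a rectangle $[\underline v,\bar v]\times[0,1]$ of values and types.

\subsection*{Common Support}

Suppose now that all types share the upper endpoint $\bar x\le\infty$. Fix a known continuous function $\psi$ that increases to $\infty$ as $z\uparrow\bar x$. The leading choices are $-\log(\bar x-z)$ for a finite endpoint, $\log z$ for Pareto tails, and $z$ for exponential tails.

\begin{ass}[Moving Tail Index]\label{a:tail}
There are $\delta>0$ and $M\ge1$ such that, uniformly in $\tau$ as $z\uparrow\bar x$,
\[
1-F(z|\tau)=c(\tau)\,e^{-\gamma(\tau)\psi(z)}\big\{1+O(e^{-\delta\psi(z)})\big\}.
\]
The unknown functions $c$ and $\gamma$ take values in $[1/M,M]$, and $\gamma$ is one-to-one.
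\end{ass}

This restricts only the leading term of the tail, and it does not require a density. It holds for Beta distributions with parameters in a compact subset of $(0,\infty)^2$, if the second parameter is one-to-one in $\tau$.

\begin{theorem}\label{th:tail}
For any $1\le r<s\le n$, the class of models satisfying Assumptions \ref{a:ci} and \ref{a:tail} is identified from $(X_{r:n},X_{s:n})$.
\end{theorem}

Here the tail of \eqref{eq:joint} is approximately a Laplace transform in $\gamma$. The approximation error decays fast enough to identify a layer of the heaviest-tailed types, which we remove before repeating the argument. See Section \ref{s:tail}.

\subsection*{Reserve Price}

Theorem \ref{th:end} allows atoms away from the endpoint, so it applies with a known binding reserve price $R>0$. Let $n$ be the number of potential bidders, and record a bidder who stays out as bidding zero.

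\begin{corollary}\label{co:res}
Suppose that Assumptions \ref{a:ci} and \ref{a:val}(i) hold, and that $R\le\bar v(\tau)-\eta$ for all $\tau$. In first-price auctions, let $E(\max\{V_{n-1:n-1},R\}|\tau)$ be one-to-one. In ascending auctions, let the value distributions satisfy Assumptions \ref{a:move} and \ref{a:reg}. Then any two order statistics identify the law of $\{F^V(v|\T):v\ge R\}$.
\end{corollary}

This includes the truncation probability $F^V(R|\T)$, for a single value of $n$. Corollary 2 of \citet{LSX} recovers that probability in ascending auctions when the number of potential bidders has a large support.

\subsection*{Unknown Competition}

Consider ascending auctions with an unobserved number of bidders $N$, which may depend on $\T$ in any way. Given $(\T,N)$, values are i.i.d.\ from a continuous $F(\cdot|\T)$. The analyst sees three order statistics whose ranks from the top are known. The lowest of them is the $p$-th highest value, and $N\ge p$.

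\begin{corollary}\label{co:comp}
Under Assumptions \ref{a:move} and \ref{a:reg}, with $\kappa$ computed for the upper two order statistics, the joint law of $(F(\cdot|\T),N)$ is identified. The same is true under Assumption \ref{a:tail}.
\end{corollary}

\subsection*{The Number of Order Statistics}

We end by showing what cannot be improved. Let $f_{i:j}(\cdot|\tau)$ be the density of the $i$-th order statistic of $j$ draws from $F(\cdot|\tau)$.

\begin{theorem}\label{th:neg}
(i) Take a model that satisfies Assumptions \ref{a:ci}--\ref{a:reg} and in which $\T$ has no atoms. For every $j$, a different model satisfies the same assumptions and gives $X_{j:n}$ the same distribution. The same holds within the first-price models of Corollary \ref{co:fpa}.

(ii) For every $n\ge2$ there are two different models, with $\T$ uniform on $[0,1]$, in which $(X_{r:n},X_{s:n})$ has the same distribution for all $r<s$. Each can arise from either auction format and has the following properties.
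\begin{enumerate}
\item[(a)] $f(x|\tau)$ is infinitely differentiable and positive on $[0,1]^2$.
\item[(b)] On each of the segments $[0,\frac13]$, $[\frac13,\frac23]$ and $[\frac23,1]$, every family $f_{i:j}$ is complete: if $g$ is integrable and $\int g(\tau)f_{i:j}(x|\tau)d\tau=0$ for all $x$ in the segment, then $g=0$ a.e.
\item[(c)] $f(y_1|\tau)/f(y_2|\tau)$ is strictly monotone in $\tau$ for an open set of pairs $(y_1,y_2)$ in the middle segment.
\item[(d)] $E(X|\T=\tau)$ is strictly increasing.
\end{enumerate}
\end{theorem}

Thus completeness, distinct likelihood ratios and a monotone mean cannot take the place of a moving endpoint or tail index.\footnote{Property (b) is the notion of completeness through which \citet{LSX} explain their injectivity assumption. That assumption also concerns operators acting on functions of the bid, which are not injective in our example.}

\section{Conclusion}\label{sec:con}

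When UH moves a regular endpoint or the tail index of the bid distribution, two order statistics of any ranks identify the model, and no additive structure is needed. For first-price auctions with smooth and stochastically ordered value distributions, this settles how many ranked bids are needed: two suffice and one does not. We do not know whether three nonconsecutive order statistics suffice under completeness alone, and we have not studied estimation.

\section*{Supplement}
\setcounter{section}{0}
\setcounter{equation}{0}
\setcounter{lemma}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thelemma}{S\arabic{lemma}}

Section \ref{s:pos} proves the identification results and Section \ref{s:neg} proves Theorem \ref{th:neg}. Throughout, $\Psi_{i:j}$ is the distribution function of the $i$-th order statistic of $j$ uniform variables. It is a polynomial with positive derivative on $(0,1)$.

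\section{Identification Proofs}\label{s:pos}

\subsection{Derivation of Equation (\ref{eq:joint})}

Write the bids as $F^{-1}(U_i|\tau)$ with $U_i$ i.i.d.\ uniform. Then $X_{j:n}>x$ if and only if $U_{j:n}>F(x|\tau)$. The density of $(U_{r:n},U_{s:n})$ at $w<v$ is $\frac{n!}{(r-1)!k!m!}w^{r-1}(v-w)^k(1-v)^m$ \citep{DN}. Integrating over $w>F(x|\tau)$ and $v>F(z|\tau)$ gives \eqref{eq:joint}.

\subsection{Proof of Lemma \ref{le:volt}}

(i) Let $\zeta$ be smooth with compact support in $(b,\infty)$. Integrate by parts $m+1$ times. Only the last integration leaves a boundary term, so
\[
(-1)^{m+1}\int_b^t\phi(z,t)\zeta^{(m+1)}(z)\,dz=\int_b^t\partial_z^{m+1}\phi(z,t)\zeta(z)\,dz-\partial_z^m\phi(t,t)\zeta(t).
\]
Now integrate against $\lambda(dt)$. The left side vanishes by Fubini's theorem and the hypothesis. Hence
\[
\int\zeta(t)\,\partial_z^m\phi(t,t)\,\lambda(dt)=\int_b^{t_0}\zeta(z)\Big[\int_{(z,t_0]}\partial_z^{m+1}\phi(z,u)\lambda(du)\Big]dz .
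\]
Since $dz=\rho(z)\lambda(dz)$ and $\zeta$ is arbitrary, the claim follows.

(ii) The bounded function $D(t)=\int_{(t,t_0]}\Delta\,d\lambda$ satisfies $D(z)\le C\int_z^{t_0}D(t)\,dt$. By Gronwall's inequality $D=0$. \qed

\subsection{Proof of Theorem \ref{th:end}}\label{s:end}

Let $(G_1,F^1_t)$ and $(G_2,F^2_t)$ be two models, labeled by endpoints, that generate the same distribution of $(X_{r:n},X_{s:n})$. Choose $\eta$ and $M$ that work for both, with $\eta\le1/(2M)$. Then $F^i_t\ge1/2$ on $[t-\eta,t]$. If $t$ is not an endpoint in model $i$, let $F_t^i$ be uniform on $[t-1,t]$; such $t$ carry no $G_i$-mass. Below, $C$ denotes constants that depend only on $n$, $\eta$ and $M$.

Say that the models \emph{agree} on a set if $G_1=G_2$ on it and $F^1_t=F^2_t$ for $G_1$-a.e.\ $t$ in it. They agree on $(t_0,\infty)$ for large $t_0$, because neither has mass there. It suffices to show that agreement on $(t_0,\infty)$ implies agreement on $(t_0-\eta/2,\infty)$.

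\paragraph{Step 1.} We remove the higher types. Put $a=t_0-\eta$. On $(a,t_0]$, let $\lambda$ be the sum of $G_1$, $G_2$ and Lebesgue measure, and let $g_1,g_2,\rho\in[0,1]$ be their densities with respect to $\lambda$.

Average \eqref{eq:joint} over types, for $z>\max\{x,a\}$. Types above $t_0$ contribute the same amount in both models, and types at or below $a$ contribute nothing. For $t\in(a,t_0]$, Assumption \ref{a:reg} applies on all of $[a,t]$. Differentiating in $z$, we obtain for every $x\in[-\infty,t_0)$
\begin{equation}\label{eq:diff}
\int_{(z,t_0]}\phi_x(z,t)\,\lambda(dt)=0\quad\text{for a.e. } z\in(\max\{x,a\},t_0),
\end{equation}
where
\[
\phi_x(z,t)=g_1(t)H^1_t(z)\,Q\big(F^1_t(x),F^1_t(z)\big)-g_2(t)H^2_t(z)\,Q\big(F^2_t(x),F^2_t(z)\big).
\]
Each $H^i_t$ has $m+1$ bounded continuous derivatives on $[a,t]$. At $z=t$, those of order below $m$ vanish and the $m$-th equals $(-1)^m m!\,f^i_t(t)^{m+1}$.

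Let $h_t=F^1_t-F^2_t$, and let $\|\cdot\|$ be the $C^{m+2}$ norm on $[a,t]$. Define
\[
w_i(t)=g_i(t)f_t^i(t)^{m+1},\quad
\Delta(t)=|g_1(t)-g_2(t)|+g_2(t)\|h_t\|,\quad
D(t)=\int_{(t,t_0]}\Delta\,d\lambda .
\]
For $\ell\in\{0,r+k\}$, the function $H_t^i(F_t^i)^\ell$ is a polynomial in $F^i_t$ and $f^i_t$. Adding and subtracting $g_2H^1_t(F^1_t)^\ell$ therefore gives
\begin{equation}\label{eq:lip}
\Big|\partial_z^j\big[g_1H^1_t(F^1_t)^\ell-g_2H^2_t(F^2_t)^\ell\big]\Big|\le C\Delta(t)\quad\text{on }[a,t],\qquad j\le m+1 .
\end{equation}

\paragraph{Step 2.} We bound the difference in scales. Take $x=-\infty$ in \eqref{eq:diff}, and note that $Q(0,v)=Q(0,1)v^{r+k}$. Lemma \ref{le:volt}(i) and \eqref{eq:lip} yield
\begin{equation}\label{eq:scale}
|w_1(t)-w_2(t)|\le C\rho(t)D(t)\qquad\lambda\text{-a.e.}
\end{equation}

\paragraph{Step 3.} We show that $\Delta=0$. Substituting $w=u+\sigma(v-u)$ in the definition of $Q$ shows that $Q(u,v)=(v-u)^{k+1}q(u,v)$ for a polynomial $q$. Hence, for another polynomial $\tilde q$,
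\[
\partial_uQ=-u^{r-1}(v-u)^k,\qquad \partial_vQ=(v-u)^k\tilde q(u,v).
\]
For a function $F$, let $F[x,z]=\int_0^1F'(x+\sigma(z-x))\,d\sigma$, so that $F(z)-F(x)=(z-x)F[x,z]$. Put $F_{t,\theta}=F^2_t+\theta h_t$. For $x,z\in[a,t]$, define
\begin{align*}
\Theta^i_t(x,z)&=\big(F^i_t(z)-F^i_t(x)\big)\,F^i_t[x,z]^k\,q\big(F^i_t(x),F^i_t(z)\big),\\
A_t(x,z)&=-\int_0^1F_{t,\theta}(x)^{r-1}\,F_{t,\theta}[x,z]^k\,d\theta,\\
B_t(x,z)&=\int_0^1F_{t,\theta}[x,z]^k\,\tilde q\big(F_{t,\theta}(x),F_{t,\theta}(z)\big)\,d\theta .
\end{align*}
For $x<z$ we have $\Theta^i_t=(z-x)^{-k}Q(F^i_t(x),F^i_t(z))$. By the fundamental theorem of calculus in $\theta$,
\begin{equation}\label{eq:lin}
\Theta^1_t(x,z)-\Theta^2_t(x,z)=A_t(x,z)h_t(x)+B_t(x,z)h_t(z).
\end{equation}

We use two properties of these functions. First, $|A_t|\ge2^{1-r}M^{-k}$. Second, the derivatives $\partial_x^l\partial_z^j$ of $\Theta^i_t$, $A_t$ and $B_t$ are continuous and bounded by $C$ on $[a,t]^2$, for all $l\le m+2$ and $j\le m+1$. If $k=0$, no factor $F[x,z]$ is present and this uses $m+2$ derivatives of $F^i_t$. If $k\ge1$, it uses at most $l+j+1\le2m+4$. In both cases $\kappa$ derivatives suffice.

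For $x<z$, equation \eqref{eq:lin} shows that $(z-x)^{-k}\phi_x(z,t)$ equals
\begin{align*}
\Phi(x,z,t)={}&\big[g_1H^1_t(z)-g_2H^2_t(z)\big]\Theta^1_t(x,z)\\
&+g_2H^2_t(z)\big[A_t(x,z)h_t(x)+B_t(x,z)h_t(z)\big].
\end{align*}
Apply $\partial_x^l\partial_z^{m+1}$ with $l\le m+2$. At most $m+2$ derivatives fall on $h_t(x)$, and at most $m+1$ fall on $h_t(z)$. Together with \eqref{eq:lip} for $\ell=0$, this gives
\begin{equation}\label{eq:key}
|\partial_x^l\partial_z^{m+1}\Phi(x,z,t)|\le C\Delta(t),\qquad x,z\in[a,t],\quad l\le m+2 .
\end{equation}

Fix $x\in(a,t_0)$. Dividing \eqref{eq:diff} by $(z-x)^k$ shows that Lemma \ref{le:volt}(i) applies to $\Phi(x,\cdot,\cdot)$ on $(x,t_0]$. Since $h_t(t)=0$, for $\lambda$-a.e.\ $t>x$ we get
\begin{multline}\label{eq:main}
(w_1-w_2)(t)\,\Theta^1_t(x,t)+w_2(t)A_t(x,t)h_t(x)\\
=\frac{(-1)^m}{m!}\,\rho(t)\int_{(t,t_0]}\partial_z^{m+1}\Phi(x,t,u)\,\lambda(du).
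\end{multline}
Outside one $\lambda$-null set of $t$, this holds for all rational $x\in(a,t)$, and so by continuity for all $x\in[a,t]$.

View \eqref{eq:main} as an identity between functions of $x\in[a,t]$. By \eqref{eq:key}, the right side has $C^{m+2}$ norm at most $C\rho(t)D(t)$. By \eqref{eq:scale}, so does the first term on the left. Moreover $\|1/A_t(\cdot,t)\|\le C$ and $w_2\ge M^{-m-1}g_2$. Therefore
\[
g_2(t)\|h_t\|\le C\rho(t)D(t).
\]
Finally,
\[
(g_1-g_2)f^1_t(t)^{m+1}=(w_1-w_2)-g_2\big[f^1_t(t)^{m+1}-f^2_t(t)^{m+1}\big],
\]
so $|g_1-g_2|\le C\rho D$ as well. Thus $\Delta\le C\rho D$, and Lemma \ref{le:volt}(ii) gives $\Delta=0$. That is, $G_1=G_2$ on $(a,t_0]$, and $F^1_t=F^2_t$ on $[a,t]$ for $G_1$-a.e.\ $t\in(a,t_0]$.

\paragraph{Step 4.} We treat the rest of the support. Write $g$, $F_t$ and $H_t$ for the objects that are now known to be common. Fix $x\le a$. Then
\[
\phi_x(z,t)=g(t)H_t(z)\int_{F^1_t(x)}^{F^2_t(x)}w^{r-1}\big(F_t(z)-w\big)^k\,dw .
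\]
Let $\Delta_x(t)=g(t)\,|F^1_t(x)^r-F^2_t(x)^r|$. Differentiating under the integral gives $|\partial_z^{m+1}\phi_x(z,t)|\le C\Delta_x(t)$.

If $t>t_0-\eta/2$ and $g(t)>0$, every $w$ in the range of integration satisfies $w\le F_t(a)\le1-\eta/(2M)$. Hence $|\partial_z^m\phi_x(t,t)|\ge\Delta_x(t)/C$. Applying both parts of Lemma \ref{le:volt} on $(t_0-\eta/2,t_0]$ gives $\Delta_x=0$ a.e.\ there. Taking all rational $x\le a$ and using right continuity, we conclude that the models agree on $(t_0-\eta/2,\infty)$. \qed

\subsection{Proof of Corollaries \ref{co:fpa} and \ref{co:res}}

Consider a first-price auction without a reserve price, and omit $\tau$. Assumption \ref{a:move} holds because $\bar x=E(V_{n-1:n-1})\le M$. We verify Assumption \ref{a:reg} with bounds that do not depend on $\tau$.

Let $\epsilon=\eta/(2M)$, which is at most $1/2$. On $[1-2\epsilon,1]$ the quantile function $v$ has bounded $C^{\kappa-1}$ norm and $v'\ge1/M$. By \eqref{eq:eq}, $b$ has bounded $C^\kappa$ norm on $[1-\epsilon,1]$. On that interval,
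\[
b'(\alpha)=\frac{n-1}{\alpha^n}\int_0^\alpha[v(\alpha)-v(a)]\,da^{n-1}\ge\frac{\epsilon}{2M}\Big(1-\frac{3\epsilon}2\Big)^{n-1}>0,
\]
where we keep only $a\le1-3\epsilon/2$ in the integral. So $F=b^{-1}$ has bounded $C^\kappa$ norm, and a density bounded away from zero, on $[b(1-\epsilon),b(1)]$. The length of this interval is bounded away from zero. Theorem \ref{th:end} now identifies the law of $F(\cdot|\T)$, and \eqref{eq:eq} gives the law of $F^V(\cdot|\T)$.

With a reserve price, $F$ has an atom of size $F^V(R)$ at zero. For $\alpha>F^V(R)$, equation \eqref{eq:eq} holds with $\max\{v,R\}$ in place of $v$ \citep{RS}. Since $R\le\bar v-\eta$, this replacement changes nothing on $[1-2\epsilon,1]$, and the same argument applies. In an ascending auction $F(x)=F^V(\max\{x,R\})$ for $x\ge0$, and Theorem \ref{th:end} applies directly. \qed

\subsection{Proof of Theorem \ref{th:tail}}\label{s:tail}

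We need a classical fact about Laplace transforms, and include its proof.

\begin{lemma}\label{le:lap}
Let $\nu$ be a finite signed measure with compact support. If $L(y)=\int e^{-y\gamma}\nu(d\gamma)=O(e^{-by})$ as $y\to\infty$, then $\nu$ vanishes on $(-\infty,b)$.
\end{lemma}

\begin{proof}
The function $S(\zeta)=\int(\gamma-\zeta)^{-1}\nu(d\gamma)$ is analytic off the real line. When $\operatorname{Re}\zeta$ is very negative, it equals $\int_0^\infty e^{\zeta y}L(y)\,dy$. This integral is analytic on $\operatorname{Re}\zeta<b$ and real on the real axis, and by the identity theorem it equals $S$ on the upper half of that region. Hence $\operatorname{Im}S(\xi+\mathrm i\epsilon)\to0$ as $\epsilon\downarrow0$, locally uniformly in $\xi<b$. But $\pi^{-1}\operatorname{Im}S(\cdot+\mathrm i\epsilon)$ is the Poisson integral of $\nu$, which converges weakly to $\nu$.
\end{proof}

Take two models that generate the same data, with common constants $\delta$ and $M$. Label the types by $\gamma$, with distributions $G_1$ and $G_2$. The models agree on $(-\infty,1/M)$, where they have no mass. Put $\epsilon=\min\{\delta,1/M\}/(m+1)$. It suffices to show that agreement on $(-\infty,\gamma_0)$ implies agreement on $(-\infty,\gamma_0+\epsilon)$.

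Fix $x\in[-\infty,\bar x)$ and let $y=(m+1)\psi(z)$. Because $Q$ is a polynomial, the integral in \eqref{eq:joint} equals
\[
\frac{Q(F_\gamma(x),1)}{m+1}[1-F_\gamma(z)]^{m+1}+O\big([1-F_\gamma(z)]^{m+2}\big).
\]
By Assumption \ref{a:tail}, uniformly in $\gamma$ as $z\uparrow\bar x$, this is
\[
\frac{Q(F_\gamma(x),1)}{m+1}\,c(\gamma)^{m+1}e^{-\gamma y}+O\big(e^{-(\gamma+\epsilon)y}\big).
\]
Subtract the two models. The types below $\gamma_0$ cancel exactly, so $\int e^{-\gamma y}\nu_x(d\gamma)=O(e^{-(\gamma_0+\epsilon)y})$, where $\nu_x$ is the restriction to $[\gamma_0,\infty)$ of
\[
Q(F^1_\gamma(x),1)\,c_1(\gamma)^{m+1}G_1(d\gamma)-Q(F^2_\gamma(x),1)\,c_2(\gamma)^{m+1}G_2(d\gamma).
\]
By Lemma \ref{le:lap}, $\nu_x$ vanishes on $[\gamma_0,\gamma_0+\epsilon)$. Taking $x=-\infty$ gives $c_1^{m+1}G_1=c_2^{m+1}G_2$ on this interval. Taking all rational $x<\bar x$ then gives $F^1_\gamma=F^2_\gamma$ for $G_1$-a.e.\ $\gamma$ in it, since $Q(\cdot,1)$ is strictly decreasing on $[0,1]$. Equal distribution functions have equal tail constants. So $c_1=c_2$, and hence $G_1=G_2$ on the interval. \qed

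\subsection{Proof of Corollary \ref{co:comp}}

Let $Y$ be the $p$-th highest value, and let $t$ be the label of the type, that is, its endpoint or its tail index. Given $(t,N)$ and $Y=y$, the $p-1$ higher values are the order statistics of $p-1$ draws from $F_t$ truncated to $(y,\infty)$ \citep[Chapter 2]{DN}. Their distribution does not involve $N$. Thus, given $Y=y$, the upper two observations follow our baseline model with $p-1$ bidders and the same $k$ and $m$.

Take two models that generate the same data. For a.e.\ $y$, their truncated models then generate the same data as well, and we claim that these truncated models agree. Under Assumption \ref{a:tail}, $1-F_t(y)$ is bounded away from zero in $t$, so Theorem \ref{th:tail} applies. Under Assumptions \ref{a:move} and \ref{a:reg}, all endpoints exceed $y$, and for each $\epsilon>0$ the truncated distributions satisfy Assumption \ref{a:reg} uniformly over $t\ge y+\epsilon$, with some $\eta\le\epsilon$. The induction step in Section \ref{s:end} uses that assumption only for $t>t_0-\eta$. It therefore gives agreement on $(y+2\epsilon,\infty)$ for every $\epsilon>0$, which proves the claim.

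Consequently $(Y,t)$ has the same law in both models, and for a.e.\ $(y,t)$,
\begin{equation}\label{eq:trunc}
\frac{1-F^1_t(x)}{1-F^1_t(y)}=\frac{1-F^2_t(x)}{1-F^2_t(y)}\qquad\text{for all }x\ge y .
\end{equation}
Given $t$, the distribution function of $Y$ is $\Pi^i_t(F^i_t(y))$, where
\[
\Pi^i_t=\sum_{j\ge p}\Pr\nolimits_i(N=j|t)\,\Psi_{j-p+1:j}
\]
is continuous and strictly increasing on $[0,1]$. For a.e.\ $t$ we can choose a sequence of points $y$ that satisfy \eqref{eq:trunc} and along which this common distribution function tends to zero. Then $F^1_t(y)$ and $F^2_t(y)$ tend to zero, and \eqref{eq:trunc} gives $F^1_t=F^2_t$. Since $F_t$ is continuous, it follows that $\Pi^1_t=\Pi^2_t$. The power series
\[
\frac{\Pi_t'(u)}{(1-u)^{p-1}}=\sum_{j\ge p}\Pr(N=j|t)\,j\binom{j-1}{p-1}u^{j-p}
\]
then determines the distribution of $N$ given $t$. \qed

\section{Nonidentification Proofs}\label{s:neg}

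\subsection{Proof of Theorem \ref{th:neg}(i)}

Take $\eta\le1/(2M)$, and choose $t_1$ such that $I=[t_1,t_1+\eta/4]$ has positive $G$-mass. Since $G$ has no atoms, there is a bounded function $\chi$ that vanishes outside $I$, is not $G$-a.e.\ zero, and satisfies $\int\chi\,dG=0$. Let $e\ne0$ be smooth with compact support in $(t_1-\eta/2,t_1-\eta/4)$. Define $\tilde F_t$ by
\[
\Psi_{j:n}\big(\tilde F_t(x)\big)=\Psi_{j:n}\big(F_t(x)\big)+\epsilon\,\chi(t)\,e(x).
\]
For $t\in I$, the support of $e$ lies in $(t-\eta,t)$, and on it $F_t\in[1/2,1-\eta/(4M)]$. So for small $\epsilon>0$, the difference $\tilde F_t-F_t$ vanishes outside the support of $e$ and is uniformly $O(\epsilon)$ in $C^\kappa$ norm. The new model therefore satisfies Assumptions \ref{a:ci}--\ref{a:reg}, with the same endpoints. It differs from the old one, while the distribution function $\int\Psi_{j:n}(F_t)\,dG$ of $X_{j:n}$ is unchanged.

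For the first-price models, take $\eta$ small enough that $[t-\eta,t]$ lies in the interval constructed in the proof of Corollary \ref{co:fpa}. Since $\kappa\ge2$, the value quantile function defined by \eqref{eq:eq} changes by $O(\epsilon)$ in $C^{\kappa-1}$ norm, and only where its derivative is bounded away from zero. Assumption \ref{a:val} is thus preserved. \qed

\subsection{Proof of Theorem \ref{th:neg}(ii)}

\paragraph{Step 1.} We construct the models. Number the three segments $\iota=1,2,3$. In the left half of segment $\iota$, choose disjoint open intervals $I_{\iota,l}$, $l\ge1$. Choose nonzero smooth functions $e_{\iota,l}$ with compact support in $I_{\iota,l}$, such that $\int e_{\iota,1}>0$ and $\int e_{\iota,l}=0$ for $l\ge2$. Scale them so that $\sum_{\iota,l}l^d\|e_{\iota,l}\|_{C^d}<\infty$ for every $d$, and so that $\sum_{\iota,l}\|e_{\iota,l}\|_{C^2}$ is small.

Fix a prime $p>n$; it is odd. Let $\sigma_l=(-1)^l$ if $p$ divides $l$, and $\sigma_l=1$ otherwise. For $x,\tau\in[0,1]$, define
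\[
F^1(x|\tau)=x+\sum_{\iota,l}e_{\iota,l}(x)\cos(\pi l\tau),\qquad
F^2(x|\tau)=x+\sum_{\iota,l}\sigma_l\,e_{\iota,l}(x)\cos(\pi l\tau).
\]
At each $x$, at most one term of the sum is nonzero. The models differ: in both, $F(\cdot|\tau)$ on $I_{1,1}$ reveals $\cos(\pi\tau)$ and hence $\tau$, while on $I_{1,p}$ the perturbations have opposite signs.

\paragraph{Step 2.} We show that all pairs of order statistics have the same distribution. The probability $\Pr(X_{r:n}\le x,X_{s:n}\le z|\tau)$ is a polynomial of degree at most $n$ in $F(x|\tau)$ and $F(z|\tau)$. It therefore suffices to show, for $i,i'\le n$, that
\[
\int_0^1\cos^i(\pi l\tau)\cos^{i'}(\pi l'\tau)\,d\tau\ne0\quad\text{implies}\quad\sigma_l^i\sigma_{l'}^{i'}=1 .
\]
Expand the cosines in exponentials. A nonzero integral requires integers $\alpha\equiv i$ and $\alpha'\equiv i'\pmod 2$ with $|\alpha|,|\alpha'|\le n$ and $\alpha l+\alpha'l'=0$.

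If $p$ divides neither $l$ nor $l'$, there is nothing to prove. If it divides both, then $\sigma_l^i\sigma_{l'}^{i'}=(-1)^{\alpha l+\alpha'l'}=1$. If it divides $l$ but not $l'$, then it divides $\alpha'$. Since $p>n$, this forces $\alpha'=0$, so $\alpha=0$ and $i$ is even. The remaining case is symmetric.

\paragraph{Step 3.} We verify the listed properties. Property (a) follows from the scaling. Both models are close to the uniform distribution in $C^2$, so $x+F/\{(n-1)f\}$ is strictly increasing in $x$. By \eqref{eq:eq}, they can arise from first-price auctions as well as from ascending ones.

For (c), take $y_1\in I_{2,1}$ with $e_{2,1}'(y_1)\ne0$, and $y_2$ in the right half of the middle segment. The ratio is $1+e'_{2,1}(y_1)\cos(\pi\tau)$. For (d), note that $E(X|\T=\tau)=\frac12-\cos(\pi\tau)\sum_\iota\int e_{\iota,1}$.

For (b), suppose that $\int g(\tau)f_{i:j}(x|\tau)\,d\tau=0$ on segment $\iota$. In the interior of the right half of the segment, $f_{i:j}(x|\tau)=\Psi_{i:j}'(x)>0$, so $\int g=0$. At the left end of the segment $F(x|\tau)=x$. Integrating from there gives
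\[
\int_0^1g(\tau)\big[\Psi_{i:j}(F(x|\tau))-\Psi_{i:j}(x)\big]\,d\tau=0
\]
throughout the segment. Take $x$ with $e_{\iota,l}(x)\ne0$, divide by $e_{\iota,l}(x)$, and let $x$ tend to a boundary point $x^*$ of the set $\{e_{\iota,l}\ne0\}$. The limit is $\Psi'_{i:j}(x^*)\int g(\tau)\cos(\pi l\tau)\,d\tau=0$, and $\Psi'_{i:j}(x^*)>0$. Thus every cosine coefficient of $g$ vanishes, and $g=0$ a.e. \qed

\end{document}
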